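\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\title{Polynomial Regret Rates for Assortment Optimization\\ and Pricing with Unknown Customer Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller of $n$ products who repeatedly chooses an assortment, or a vector of prices, and sees only what each customer buys. Customers belong to $K$ types, which are arbitrary rankings or unit-demand valuations. The seller knows neither the types nor their number, and they may arrive in adversarial order. We give an algorithm with regret $\poly(n,K,\log T)\,T^{2/3}$. We also prove that no bound polynomial in $n$ and $K$ has a smaller exponent of $T$, even for i.i.d.\ customers. The same method learns every choice model with $K$ rankings, on all assortments at once, from $\widetilde O(\poly(n,K)/\varepsilon^2)$ purchases. Earlier polynomial guarantees required exact choice probabilities or restrictions on the rankings. The main tool is an adaptively refined set of experiments that bounds every purchase probability from both sides without identifying any type.
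\end{abstract}

\section{Introduction}

We study online revenue maximization with many products and finitely many customer types. In \emph{assortment optimization}, the seller offers a subset of $n$ products, and the customer takes the one she ranks highest or leaves. In \emph{multi-product pricing}, the seller posts $n$ prices, and the customer takes a product of highest nonnegative utility. In both problems the seller observes only the purchase and competes with the best fixed decision over $T$ rounds.

A population with $K$ rankings is the sparse nonparametric choice model of \citet{farias2013}. It allows arbitrary substitution between products, but it is hard to learn from noisy data. \citet{ckt2018} learn it with $O(nK)$ queries that return \emph{exact} choice probabilities. \citet{susan2022} ask whether a polynomial number of actively collected \emph{purchases} suffices. They observe that estimation errors can be amplified exponentially, and they obtain polynomial bounds when the frequent rankings are drawn uniformly at random. They also note that online learning had not been studied for these models. Treating assortments as bandit arms gives regret $\widetilde O(\sqrt{\min\{2^n,n^K\}\,T})$ when $K$ is known, because some optimal assortment has at most $K$ products. We know of no earlier sublinear bound that is polynomial in both $n$ and $K$.

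In this work the types are worst-case. We assume no separation between them and no lower bound on their frequencies.

The structural fact we use is that the event ``product $i$ is bought'' is an orthant in a suitable encoding of the customer. Restricted to $K$ types, the indicators of all these events lie in a space of dimension $K$. If the types were known, a few experiments would therefore determine the revenue of every decision. Since they are not, the seller must find such experiments, and must verify from noisy data that none is missing.

\subsection{Our Contributions}

We work with an abstract threshold model that contains both problems. Our main result is an algorithm with regret
\[
 \poly(n,K,\log T)\cdot T^{2/3}
\]
against adaptively chosen arrivals from $K$ unknown types (Theorem~\ref{thm:regret} and Corollary~\ref{cor:main}). The algorithm does not need to know $K$.

\paragraph{Brackets Instead of Types}
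We place each purchase indicator between two linear combinations of indicators that we measure directly. These inequalities hold for every conceivable customer, and the average distance between the two sides can be estimated. When it is small, the purchase probability is known. When it is large, it tells us which experiments to add. This second case occurs only polynomially many times.

\paragraph{Learning the Choice Model}
For i.i.d.\ customers, the method estimates all choice probabilities on all assortments within $\varepsilon$ from $\widetilde O(\poly(n,K)/\varepsilon^2)$ purchases (Theorem~\ref{thm:learn}). For the task of predicting choices, this answers the sample-size question of \citet{susan2022} for worst-case rankings.

\paragraph{A Tight Lower Bound}
With $K=O(n)$ types and i.i.d.\ customers, regret $T^{2/3}/\poly(n)$ is unavoidable in both problems up to horizons $n^{\Theta(\log n)}$ (Theorem~\ref{thm:lower}). Hence $2/3$ is the optimal exponent among bounds polynomial in $n$ and $K$.

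\paragraph{Scope}
Our guarantees concern regret and sample size. The algorithms search over all thresholds and do not run in polynomial time. Assortment optimization is NP-hard even when the model is known \citep{aouad2018}. We do not recover the rankings or the graph representation sought by \citet{susan2022}. Exploration may use assortments of any size. We have not optimized the degrees of the polynomials.

\subsection{Related Work}

Regret bounds for assortment optimization mostly concern parametric models such as the multinomial logit \citep{rusmevichientong2010,agrawal2019}. With adversarial logit parameters and a capacity constraint, the regret is exponential in the capacity \citep{chen2021}. For unrestricted distributions over rankings, \citet{chierichetti2024} show that assortments of size $\Theta(\sqrt n)$ are necessary and sufficient to predict all choices within a constant error.

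Polynomial regret against adversarial arrivals is available in several problems with \emph{known} types \citep{balcan2015,balcan2023}. These works explore a barycentric spanner \citep{awerbuch2008} computed from the types. With \emph{unknown} types, square-root regret is known for pricing one product at a time \citep{cesa2019,lykouris2025}. \citet{bacchiocchi2026} obtain $\widetilde O(\sqrt{K^dT})$ for trade among $d$ agents with i.i.d.\ valuation profiles, where $d$ is constant and each marginal has at most $K$ support points. Like \citet{cesa2019} and \citet{bacchiocchi2026}, we locate unknown thresholds by adaptive bisection and charge the splits to support points.

Three other known ideas enter the proof. The squared polynomial in Lemma~\ref{lem:bracket} is adapted from Razborov's proof of Bazzi's theorem \citep{razborov2009}. Enlarging a basis by the prefixes of a counterexample comes from automata learning \citep{angluin1987,beimel2000}, and \citet{liu2025} give a noise-tolerant basis method for low-rank sequence models with conditional queries. The determinant potential is standard in linear bandits \citep{dani2008}.

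\section{Preliminaries}

An instance has $n$ \emph{channels}, a dimension $d$, and a resolution $M=2^\ell$ with $\ell\ge1$. Let $\Theta=\{0,\dots,M-1\}^d$. A \emph{type} is an element $v=(v^1,\dots,v^n)$ of $\cV=(\Theta\cup\{\bot\})^n$. For a channel $i$ and a threshold $\theta\in\Theta$, define
\[
 f_{i,\theta}(v)=\1\{v^i\neq\bot\text{ and }v^i\succeq\theta\},
\]
where $\succeq$ is the coordinatewise order. Writing $\vee$ for the coordinatewise maximum, we have
\begin{equation}\label{eq:product}
 f_{i,\theta}\,f_{i,\theta'}=f_{i,\theta\vee\theta'}.
\end{equation}
There is a finite set of actions. Action $a$ has known weights $\rho_i(a)\in[0,1]$ and known thresholds $\theta^i(a)\in\Theta$, and its reward is
\[
 r(a,v)=\sum_{i=1}^n\rho_i(a)f_{i,\theta^i(a)}(v).
\]
We assume $r(a,v)\le1$ for every type that arrives.

In round $t$ a type $v_t$ arrives. It may depend on the past, but not on the learner's randomness in round $t$. The learner either plays an action $a$ and earns $Y_t=r(a,v_t)$, or \emph{probes} a pair $(i,\theta)$. A probe reveals $f_{i,\theta}(v_t)$ and earns some $Y_t\ge0$. The regret is
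\[
 \Reg_T=\E\Big[\max_a\sum_{t=1}^T r(a,v_t)-\sum_{t=1}^TY_t\Big].
\]
Throughout, $\cK\subseteq\cV$ is a set of at most $K$ types, fixed in advance and hidden from the learner.

\paragraph{A Special Case: Assortments}
Product $i$ has a known revenue $r_i\in[0,1]$. A customer has a strict ranking of the products and the no-purchase option $0$. Take $d=n$ and $M=2$. Set $v^i=\bot$ if she prefers $0$ to $i$. Otherwise, set $v^i_j=1$ exactly when $j=i$ or she prefers $i$ to $j$. She buys $i$ from an assortment $S\ni i$ exactly when $f_{i,\1_S}(v)=1$. So $S$ is the action with $\theta^i=\1_S$ and $\rho_i=r_i\1\{i\in S\}$. To probe $(i,\theta)$, offer $\{i\}\cup\{j:\theta_j=1\}$.

\paragraph{A Special Case: Multi-Product Pricing}
A customer has values $z\in[0,1]^n$, and the seller posts prices $p\in\mathbb R_{\ge0}^n$. The customer buys a product maximizing $z_i-p_i$ if this maximum is nonnegative, and breaks ties toward the smaller index. The benchmark is the supremum over all fixed price vectors.

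\begin{lemma}\label{lem:pricing}
Up to an additive $3$ in the regret, multi-product pricing with horizon $T\ge2$ is an instance of the model with $d=n$ and $\ell=O(\log T)$. Each valuation corresponds to one type.
\end{lemma}

\section{Why Do Direct Approaches Fail?}

This section is motivation only. Suppose first that we try to identify the types. To measure the customers who prefer exactly the products in $A$ to product $i$, the direct inclusion--exclusion formula combines $2^{|A|}$ choice probabilities. Each of them contributes its own estimation error. Random rankings admit much shorter formulas, which is what \citet{susan2022} exploit.

Suppose instead that we use the low dimension. We could write a purchase indicator in a basis, add one product to the assortment, rewrite the result in the basis, and continue. Each rewriting can multiply the error by the size of its coefficients, and there are $n$ rewritings.

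Our construction compares consecutive approximations and never composes them, so their errors add. A last difficulty is that a mean squared error $\tau$ ordinarily controls a mean only within $\sqrt\tau$. This would lead to $\varepsilon^{-4}$ samples and regret $T^{4/5}$. We avoid the square root by using a polynomial that is exact on every customer who buys.

\section{Brackets and the Probe Set}

The learner keeps a \emph{state} with two parts. For each channel $i$ and coordinate $j$, it has a partition of $\{0,\dots,M-1\}$ into dyadic intervals, called \emph{cells}. For each channel $i$, it has a \emph{library} $B_i\subseteq\Theta$. Initially each partition has one cell and $B_i=\{0\}$.

Let $X_i$ consist of the vectors $g\,\mathbf e_j$, where $\mathbf e_j$ is a unit vector and $g$ is the left endpoint of a cell of channel $i$ and coordinate $j$. Note that $0\in X_i$. Define
\[
 P=\{(i,\;b\vee b'\vee x\vee x'):\ i\in[n],\ b,b'\in B_i,\ x,x'\in X_i\},
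 \qquad D=15d^2\max_i|B_i|,
\]
and let $\phi(v)=(f_{i,\theta}(v))_{(i,\theta)\in P}$.

A \emph{bracket} for $(i,\theta)$ is a pair $w^-,w^+\in\mathbb R^P$ with $\|w^\pm\|_1\le D$ and
\[
 \langle w^-,\phi(v)\rangle\le f_{i,\theta}(v)\le\langle w^+,\phi(v)\rangle
 \qquad\text{for all }v\in\cV.
\]
This condition does not involve $\cK$, so the learner can check it. Brackets exist because $0\le f_{i,\theta}\le f_{i,0}$. For $\Phi\in\mathbb R^P$, put
\[
 \gap_{i,\theta}(\Phi)=\min_{\text{brackets}}\langle w^+-w^-,\Phi\rangle .
\]
This function is $2D$-Lipschitz with respect to $\|\cdot\|_\infty$.

\paragraph{Refinement}
Fix $(i,\theta)$. Let $I_j$ be the cell containing $\theta_j$, let $\bar\theta_j$ be its left endpoint, and let $J=\{j:\theta_j\ne\bar\theta_j\}$. The \emph{prefixes} of $\bar\theta$ are $\bar\theta^{k}=(\bar\theta_1,\dots,\bar\theta_k,0,\dots,0)$. To \emph{refine} at $(i,\theta)$, bisect $I_j$ for every $j\in J$, and add $\bar\theta^1,\dots,\bar\theta^{d-1}$ to $B_i$.

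The following notions are used only in the analysis. Fix $\xi\in(0,1]$ and put $\lambda=\xi/(4d^2)$. Let $\mathbf f_b\in\{0,1\}^{\cK}$ be the restriction of $f_{i,b}$ to $\cK$, and let
\[
 \Sigma_i=\lambda I+\sum_{b\in B_i}\mathbf f_b\mathbf f_b^\top .
\]
A refinement at $(i,\theta)$ is \emph{productive} if, just before it, at least one of the following holds:
\begin{enumerate}
\item[(a)] there are $j\in J$ and $v\in\cK$ with $v^i\ne\bot$ and $v^i_j\in I_j$;
\item[(b)] some $b\in\{\bar\theta^1,\dots,\bar\theta^{d-1}\}$ satisfies $\mathbf f_b^\top\Sigma_i^{-1}\mathbf f_b>1$.
\end{enumerate}
If neither holds, then the current probes already determine $f_{i,\theta}$ almost exactly on $\cK$.

\begin{lemma}\label{lem:bracket}
If a refinement at $(i,\theta)$ would not be productive, then $(i,\theta)$ has a bracket with $\langle w^+-w^-,\phi(v)\rangle\le\xi$ for every $v\in\cK$.
\end{lemma}

\section{Algorithm Description}

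Algorithm~\ref{alg:main} runs in epochs, and the state is fixed within an epoch. It probes at a small rate to estimate the sum of $\phi(v_t)$ over the epoch. In the other rounds it maximizes a linear lower bound on its reward. If some gap becomes too large, it refines the state and starts a new epoch.

\paragraph{Linear Lower Bounds on the Reward}
For each action $a$, let
\[
 \cW_a=\{w\in\mathbb R^P:\ \|w\|_1\le nD,\ \langle w,\phi(v)\rangle\le r(a,v)\text{ for all }v\in\cV\}.
\]
This is a polytope containing $0$. Let $\cW$ be the convex hull of the union of these polytopes. Writing $w\in\cW$ as a convex combination gives a distribution $\pi_w$ over actions such that
\begin{equation}\label{eq:mix}
 \E_{a\sim\pi_w}\,r(a,v)\ge\langle w,\phi(v)\rangle\qquad\text{for all }v\in\cV .
\end{equation}

\paragraph{Parameters}
For $T\ge2$, set
\begin{equation}\label{eq:param}
 \gamma=T^{-1/3},\qquad
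 \Delta=3|P|\ln(2|P|T^2)\,T^{2/3},\qquad
 \eta=\frac{nD}{|P|\,T^{2/3}}.
\end{equation}
The last two depend on the current state. None of them depends on $K$.

\begin{algorithm}[t]
\caption{Adaptive bracketing}\label{alg:main}
\textbf{Input:} $T$. Start the first epoch from the initial state.

At the start of an epoch, compute $P,D,\cW,\Delta,\eta$, and set $\widehat\Phi=0$ and $w=0$. In each round $t$:
\begin{enumerate}
\item With probability $\gamma$, probe a uniformly random $(i,\theta)\in P$. Let $\widehat\phi_t$ equal $(|P|/\gamma)f_{i,\theta}(v_t)$ in that coordinate and zero elsewhere.
\item Otherwise, play $a\sim\pi_w$ and set $\widehat\phi_t=0$.
\item Add $\widehat\phi_t$ to $\widehat\Phi$. Replace $w$ by the Euclidean projection of $w+\eta\widehat\phi_t$ onto $\cW$.
\item If $\gap_{i,\theta}(\widehat\Phi)>3D\Delta$ for some $(i,\theta)\in[n]\times\Theta$, refine at one such pair and start a new epoch.
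\end{enumerate}
\end{algorithm}

\section{Algorithm Guarantees}

The analysis has three steps. We control the estimates, we count the productive refinements, and we bound the regret of one epoch.

\paragraph{Clean Event}
Let $\Phi$ be the sum of $\phi(v_t)$ over the rounds of the current epoch so far. Let $\cE$ be the event that $\|\widehat\Phi-\Phi\|_\infty\le\Delta$ after step 3 of every round.

\begin{lemma}\label{lem:clean}
The event $\cE$ has probability at least $1-1/T$.
\end{lemma}

\paragraph{Bounding the Number of Refinements}
Define
\begin{equation}\label{eq:Q}
 R=K\big(5d\ell+\log_2(1/\xi)\big),\qquad Q=1+dR.
\end{equation}

\begin{lemma}\label{lem:count}
Every sequence of refinements has at most $R$ productive refinements in each channel. If all its refinements are productive, then it has fewer than $nQ$ of them, it visits at most $nQ$ states, and each of these states satisfies $|P|\le nQ^4$ and $D\le15d^2Q$.
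\end{lemma}

\paragraph{Regret Guarantee}
The theorem also tolerates some customers outside $\cK$.

\begin{theorem}\label{thm:regret}
Suppose that $v_t\in\cK$ in all but at most $T^{2/3}$ rounds. With $Q$ given by \eqref{eq:Q} for $\xi=1/T$, Algorithm~\ref{alg:main} satisfies
\[
 \Reg_T\le225\,n^3d^2Q^6\ln(2nQ^4T^2)\,T^{2/3}+1 .
\]
\end{theorem}

\begin{proof}
We first show that on $\cE$ every refinement is productive. Suppose that a refinement at $(i,\theta)$ is not. The bracket of Lemma~\ref{lem:bracket} has width at most $1/T$ on $\cK$, and width at most $2D$ on any other type. Hence $\gap_{i,\theta}(\Phi)\le1+2DT^{2/3}$. Since $\Delta\ge3T^{2/3}$, on $\cE$ we get
\[
 \gap_{i,\theta}(\widehat\Phi)\le1+2DT^{2/3}+2D\Delta\le3D\Delta .
\]
So step 4 would not have selected $(i,\theta)$.

Next, fix an epoch and condition on the history before it. All sums below range over its rounds. Let $\Phi$ and $\widehat\Phi$ denote the values at its end, and put $Z=\|\widehat\Phi-\Phi\|_\infty$. Given the past and $v_t$,
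\[
 \E\,\widehat\phi_t=\phi(v_t),\qquad \E\|\widehat\phi_t\|_2^2\le|P|^2/\gamma .
\]
The end of the epoch is a bounded stopping time, so orthogonality of martingale increments gives
\begin{equation}\label{eq:Z}
 \E Z\le\big(T|P|^2/\gamma\big)^{1/2}=|P|T^{2/3}.
\end{equation}
Before the last round of the epoch, every gap was at most $3D\Delta$. One round changes $\widehat\Phi$ by at most $|P|/\gamma$ in the supremum norm. Thus every gap at the end is at most $3D\Delta+2D|P|/\gamma\le4D\Delta$.

Take any action $a$. For each $i$, choose a bracket $(w_i^-,w_i^+)$ attaining $\gap_{i,\theta^i(a)}(\widehat\Phi)$, and put $w^\pm=\sum_i\rho_i(a)w_i^\pm$. Then $\|w^\pm\|_1\le nD$ and $w^-\in\cW_a$. Moreover,
\[
 \sum_t r(a,v_t)\le\langle w^+,\Phi\rangle
 \le\langle w^+,\widehat\Phi\rangle+nDZ
 \le\langle w^-,\widehat\Phi\rangle+4nD\Delta+nDZ .
\]
Let $w_t$ be the vector used in round $t$. The bound for projected gradient ascent started at $0$ \citep{zinkevich2003} holds on every sample path and for every comparator in $\cW$. It gives
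\[
 \langle w^-,\widehat\Phi\rangle\le\sum_t\langle w_t,\widehat\phi_t\rangle+\frac{(nD)^2}{2\eta}+\frac\eta2\sum_t\|\widehat\phi_t\|_2^2 .
\]
The right side does not depend on $a$. By \eqref{eq:param}, its last two terms have total expectation at most $nD|P|T^{2/3}$. By unbiasedness and \eqref{eq:mix}, its first term has expectation at most $\E\sum_tY_t+\gamma T$. Combining these bounds with \eqref{eq:Z},
\begin{equation}\label{eq:epoch}
 \E\Big[\max_a\sum_t r(a,v_t)-\sum_tY_t\Big]
 \le4nD\Delta+2nD|P|T^{2/3}+T^{2/3}\le5nD\Delta .
\end{equation}

Call an epoch \emph{regular} if all earlier refinements were productive. This is determined by the history before the epoch. By Lemma~\ref{lem:count}, there are at most $nQ$ regular epochs, and in each of them
\[
 5nD\Delta\le225\,n^2d^2Q^5\ln(2nQ^4T^2)\,T^{2/3}.
\]
The total regret is at most the sum of the regrets of the epochs. We apply \eqref{eq:epoch} to the regular ones. The other epochs occur only outside $\cE$, so by Lemma~\ref{lem:clean} they contribute at most $1$ in expectation.
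\end{proof}

Both special cases have $d=n$ and $Q=O(n^2K\log T)$. This gives our main result.

\begin{corollary}\label{cor:main}
Assortment optimization and multi-product pricing with $n$ products and $K$ unknown types admit regret $\widetilde O(n^{17}K^6\,T^{2/3})$ against adaptively chosen arrivals, without knowledge of $K$.
\end{corollary}

\paragraph{Learning Guarantee}
For i.i.d.\ customers, we can measure the probes in batches and stop once all gaps are small.

\begin{theorem}\label{thm:learn}
Let $\varepsilon,\delta\in(0,1)$, and let the types be i.i.d.\ from a distribution supported on $\cK$. Take $Q$ from \eqref{eq:Q} with $\xi=\varepsilon/4$. There is an algorithm, not given $K$, which with probability at least $1-\delta$ stops after
\[
 O\big(n^2d^4Q^7\varepsilon^{-2}\log(2nQ/\delta)\big)
\]
probes and estimates $\E f_{i,\theta}(v)$ within $\varepsilon$ for all $i$ and $\theta$. In particular, $\widetilde O(\poly(n,K)/\varepsilon^2)$ purchases suffice to estimate the probability of buying each product from each assortment within $\varepsilon$.
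\end{theorem}

\begin{proof}
In epoch $k=1,2,\dots$, probe each element of $P$ exactly $\lceil32D^2\varepsilon^{-2}\ln(4k^2|P|/\delta)\rceil$ times, and let $\widehat\Phi$ be the vector of empirical means. If some $\gap_{i,\theta}(\widehat\Phi)$ exceeds $\varepsilon/2$, refine there and continue. Otherwise stop, and estimate $\E f_{i,\theta}(v)$ by $\langle w^-,\widehat\Phi\rangle$, where $(w^-,w^+)$ attains the gap.

By Hoeffding's inequality and $\sum_k1/(2k^2)<1$, with probability at least $1-\delta$ every epoch satisfies $\|\widehat\Phi-\E\phi(v)\|_\infty\le\varepsilon/(8D)$. Assume this event. If a refinement at $(i,\theta)$ is not productive, Lemma~\ref{lem:bracket} gives $\gap_{i,\theta}(\widehat\Phi)\le\varepsilon/4+\varepsilon/4$, so it is not selected. Thus all refinements are productive, and Lemma~\ref{lem:count} gives the bound on the number of probes. At termination,
\[
 \langle w^-,\widehat\Phi\rangle-\frac\varepsilon8\le\E f_{i,\theta}(v)
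 \le\langle w^+,\widehat\Phi\rangle+\frac\varepsilon8
 \le\langle w^-,\widehat\Phi\rangle+\frac{5\varepsilon}8 .\qedhere
\]
\end{proof}

The last display does not use the support assumption. For any population, the probability that the algorithm stops with an incorrect output is therefore at most $\delta$.

\section{A Tight Lower Bound}

We now show that the exponent in Corollary~\ref{cor:main} is optimal for both problems.

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $n=m2^m+1$, and $1\le T\le2^{3m^2}$. For every algorithm there are instances with $n$ products and i.i.d.\ customers such that:
\begin{enumerate}
\item[(i)] in assortment optimization, $K\le2n$ and $\Reg_T\ge T^{2/3}/(2^8n^2)$;
\item[(ii)] in multi-product pricing, $K\le4n$ and $\Reg_T\ge T^{2/3}/(2^{14}n^4)$.
\end{enumerate}
Consequently, for all constants $C,\delta>0$, neither problem admits a regret bound $C(nK)^CT^{2/3-\delta}$.
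\end{theorem}

The last claim follows by taking $T=2^{3m^2}$ and letting $m$ grow, since $n$ and $K$ are $2^{O(m)}$.

The proof is in Appendix~\ref{app:lower}, and we outline it here. The products form $m$ groups of size $2^m$, together with one premium product. Frequent types make it costly to offer anything other than the premium product and one product per group. This leaves $2^{m^2}$ nearly optimal assortments, and a rare type buys the premium product from exactly one of them.

On its own, that type would reveal the hidden assortment through its other purchases. We add $2^m-1$ further rare types that cancel this information exactly on every other nearly optimal assortment. The learner must then search among $2^{m^2}$ arms or pay for costly exploration.

\clearpage
\appendix
\section*{Supplementary Materials}

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pricing}]
Let $N$ be the least power of two with $N\ge T^2$. The actions are the price vectors $k/N$ with $k\in\{0,\dots,2N\}^n$.

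\emph{Discretization.} We use a standard rounding argument; see \citet{chawla2007}. Capping prices at $2$ changes no purchase, so let $p\in[0,2]^n$. Put $\kappa=1/T$ and $p'_j=\lfloor(1-\kappa)p_jN\rfloor/N$. A customer who buys $i$ at $p$ buys some $j$ at $p'$. Adding her two optimality inequalities gives $p_j-p'_j\ge p_i-p'_i$. Therefore $\kappa p_j+1/N\ge\kappa p_i$. Since $p_i\le1$,
\[
 p'_j\ge(1-\kappa)p_j-\frac1N\ge p_i-\kappa-\frac1{\kappa N}-\frac1N\ge p_i-\frac3T .
\]
So the best action loses at most $3$ over $T$ rounds.

\emph{Encoding.} For a valuation $z$, put $y^i_i=\lfloor Nz_i\rfloor$. For $j>i$, let $y^i_j$ be the largest integer at most $N(z_i-z_j)$. For $j<i$, let it be the largest integer strictly below $N(z_i-z_j)$. For any nonnegative integer vector $k$, the customer buys $i$ at prices $k/N$ exactly when
\begin{equation}\label{eq:buy}
 y^i_i\ge k_i\quad\text{and}\quad y^i_j\ge k_i-k_j\ \text{ for all }j\ne i .
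\end{equation}
Take $M=8N$ and $v^i_j=y^i_j+2N$. Give action $k$ the thresholds $\theta^i_i=k_i+2N$ and $\theta^i_j=k_i-k_j+2N$ for $j\neq i$, and the weights $\rho_i=\min\{k_i/N,1\}$. All these vectors lie in $\Theta$, and $r(k,v)$ is the revenue.

\emph{Probes.} Given $(i,\theta)$, put $t_j=\theta_j-2N$. Post $k/N$, where $k_i=\max\{0,t_1,\dots,t_n\}$ and $k_j=k_i-t_j\ge0$ for $j\ne i$. Condition \eqref{eq:buy} implies $y^i\succeq t$. Conversely, values are nonnegative, so $y^i_i\ge0$ and $y^i_i\ge y^i_j$ for all $j$. Hence $y^i\succeq t$ implies \eqref{eq:buy}. Thus $i$ is bought exactly when $f_{i,\theta}(v)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
We omit the channel index. Put
\[
 u_k=f_{\bar\theta_k\mathbf e_k}\quad(1\le k\le d),\qquad F_k=f_{\bar\theta^k}\quad(0\le k\le d).
\]
Then $F_0=f_0$, $F_k=u_kF_{k-1}$, and $F_d=f_{\bar\theta}$.

\emph{Approximating the prefixes.} Let $A$ be the matrix with columns $\mathbf f_b$, $b\in B$, so that $\Sigma=\lambda I+AA^\top$. For $1\le k<d$, let $\mathbf F$ be the restriction of $F_k$ to $\cK$, and put $y=\Sigma^{-1}\mathbf F$ and $c=A^\top y$. Then $\mathbf F-Ac=\lambda y$. Since condition (b) fails,
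\[
 \|c\|_2^2+\lambda^{-1}\|\mathbf F-Ac\|_2^2=y^\top\Sigma y=\mathbf F^\top\Sigma^{-1}\mathbf F\le1 .
\]
Define $g_k=\sum_{b\in B}c_bf_b$ on all of $\cV$. Its coefficients have $\ell_1$-norm at most $\sqrt{|B|}$, and $|g_k-F_k|\le\sqrt\lambda$ on $\cK$. Set $g_0=f_0$, which has the same two properties.

\emph{Two pointwise inequalities.} Define
\[
 \psi=f_0-\sum_{k=1}^d(f_0-u_k)g_{k-1},\qquad h_k=g_k-u_kg_{k-1}\quad(1\le k<d).
\]
We claim that on all of $\cV$,
\begin{equation}\label{eq:sandwich}
 \psi^2-d\sum_{k<d}h_k^2\ \le\ F_d\ \le\ \psi^2 .
\end{equation}
At $\bot$ every function vanishes, so assume $f_0=1$. If $F_d=1$, then all $u_k$ equal $1$, so $\psi=1$ and \eqref{eq:sandwich} holds. Otherwise, let $l$ be the largest index with $u_l=0$. For $k<l$ we have $(1-u_k)g_{k-1}=g_{k-1}-g_k+h_k$. The term $k=l$ of the sum defining $\psi$ equals $g_{l-1}$, and later terms vanish. Hence
\[
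 \psi=1-\Big(g_0-g_{l-1}+\sum_{k<l}h_k\Big)-g_{l-1}=-\sum_{k<l}h_k .
\]
Now \eqref{eq:sandwich} follows from the Cauchy--Schwarz inequality.

\emph{Undoing the rounding.} For $j\in J$, let $\chi_j$ indicate that $v\ne\bot$ and $v_j\in I_j$. It equals $u_j-f_{g\mathbf e_j}$, where $g$ is the left endpoint of the next cell. If there is no next cell, it equals $u_j$. When $F_d=1$ and $f_\theta=0$, some $j$ has $\bar\theta_j\le v_j<\theta_j$, so $j\in J$ and $\chi_j=1$. Thus $F_d-\sum_{j\in J}\chi_j\le f_\theta\le F_d$. Together with \eqref{eq:sandwich}, this gives
\[
 L:=\psi^2-d\sum_{k<d}h_k^2-\sum_{j\in J}\chi_j\ \le\ f_\theta\ \le\ \psi^2=:U .
\]

\emph{Coefficients.} By \eqref{eq:product}, the functions $\psi$ and $h_k$ are combinations of the $f_{b\vee x}$ with $b\in B$ and $x\in X$. So $L$ and $U$ are combinations of the coordinates of $\phi$. The coefficient $\ell_1$-norm of a product is at most the product of the norms. The norm of $\psi$ is at most $3d\sqrt{|B|}$, and that of $h_k$ is at most $2\sqrt{|B|}$. Hence $L$ and $U$ have norm at most $9d^2|B|+4d^2|B|+2d\le D$, and they form a bracket.

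\emph{Width.} Since condition (a) fails, every $\chi_j$ vanishes on $\cK$. Also,
\[
 h_k=(g_k-F_k)-u_k(g_{k-1}-F_{k-1}),
\]
so $|h_k|\le2\sqrt\lambda$ on $\cK$. Therefore $U-L\le4d^2\lambda=\xi$ on $\cK$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
We use the following form of Freedman's inequality \citep{freedman1975}. If a martingale started at $0$ has increments bounded by $b$ in absolute value and total conditional variance at most $V$, then its absolute value ever exceeds $\sqrt{2V\Lambda}+\frac23b\Lambda$ with probability at most $2e^{-\Lambda}$.

Condition on the history before an epoch. Each coordinate of $\widehat\Phi-\Phi$, stopped at the end of the epoch, is such a martingale with $b=|P|/\gamma$ and $V=T|P|/\gamma$. For $\Lambda=\ln(2|P|T^2)\ge1$, the stated deviation is at most $\Delta$. A union bound over the coordinates gives failure probability at most $T^{-2}$ for the epoch. At most $T$ epochs contain a round.
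\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a channel $i$. For each $v\in\cK$ and each $j$, the cell containing $v^i_j$ can be bisected at most $\ell$ times. So at most $Kd\ell$ refinements satisfy (a).

The determinant of $\Sigma_i/\lambda$ is at least $1$ and never decreases. A vector $b$ as in (b) is not yet in $B_i$, since $b\in B_i$ implies $\mathbf f_b\mathbf f_b^\top\preceq\Sigma_i$. Adding it multiplies the determinant by $1+\mathbf f_b^\top\Sigma_i^{-1}\mathbf f_b>2$. Every diagonal entry of $\Sigma_i/\lambda$ is at most $1+M^d/\lambda$, so the determinant is at most $(1+M^d/\lambda)^K$. Thus at most $K(1+d\ell+\log_2(1/\lambda))$ refinements satisfy (b). The total is at most
\[
 K\big(2d\ell+3+2\log_2d+\log_2(1/\xi)\big)\le R .
\]

If all refinements are productive, at most $nR+1\le nQ$ states are visited. Each refinement adds at most $d$ elements to $B_i$ and at most $d$ to $X_i$. Hence $|B_i|,|X_i|\le Q$, which gives the bounds on $|P|$ and $D$.
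\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

For i.i.d.\ customers, $\Reg_T$ is at least the expected sum of the per-round \emph{losses}. The loss of a decision is the optimal expected revenue minus its own expected revenue. Put
\[
 q=2^m,\qquad \omega=\frac1{8mq},\qquad \varepsilon=\frac{\omega}{8q}\,T^{-1/3}.
\]
There are $m$ groups $G_1,\dots,G_m$ of $q$ products, each with revenue $1/2$, and one product $s$ with revenue $1$. We describe a ranking by the list of products preferred to leaving. A set inside a list is arranged in a fixed order.

\paragraph{The Instances}
There is one instance for each $c\in\mathcal C=G_1\times\dots\times G_m$. All instances share the following \emph{frequent} types:
\begin{itemize}
\item the list $(j,s)$, with mass $\omega$, for each product $j\ne s$;
\item the list $(G_k)$, with mass $2\omega$, for each $k$;
\item the list $(s)$, with mass $1/4$;
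\item the empty list, with the mass left over by all other types.
\end{itemize}
Instance $c$ also has a \emph{rare} type of mass $\varepsilon$ for each $\sigma\in\{0,1\}^m$. Its list is $(H_1,\dots,H_m)$, where $H_k=\{c_k\}$ if $\sigma_k=0$ and $H_k=G_k\setminus\{c_k\}$ if $\sigma_k=1$. For $\sigma=(1,\dots,1)$ only, we append $s$ to the list. The empty list has mass at least $1/4$, and the number of types is at most $mq+m+2+q\le2n$.

Call $\{u_1,\dots,u_m,s\}$, with $u\in\mathcal C$, a \emph{good} assortment with \emph{label} $u$. All other assortments are \emph{bad}.

\paragraph{Losses}
If $s\in S$ and $x_k=|S\cap G_k|$, the frequent types generate revenue
\[
 \frac14+\omega mq+\omega\sum_{k=1}^m\Big(\1\{x_k\ge1\}-\frac{x_k}2\Big).
\]
If $s\notin S$, they generate at most $\omega mq/2+\omega m<1/4$. So their revenue is the same on all good assortments, and it is lower by at least $\omega/2$ on every bad one.

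Consider the good assortment with label $u$. For each $k$, exactly one value of $\sigma_k$ gives $u_k\in H_k$. Hence exactly $2^{m-k}$ rare types buy $u_k$, whatever $c$ is. One rare type remains, namely the one with $\sigma_k=\1\{u_k=c_k\}$ for all $k$. It buys $s$ if $u=c$ and leaves otherwise.

The rare types have total mass $q\varepsilon\le\omega/8$. We conclude that in instance $c$:
\begin{enumerate}
\item[(L)] every good decision with label $u\ne c$ has loss at least $\varepsilon$, and every bad decision has loss at least $\omega/4\ge\varepsilon$.
\end{enumerate}

\paragraph{Information}
Let $P_c(\cdot\mid S)$ be the law of the purchase in instance $c$. We define a reference law $P_0(\cdot\mid S)$, which need not come from a ranking model. On a good assortment with label $u$, it is the common law under all $c\ne u$. On a bad assortment, it is obtained by making all rare types leave.

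We use the inequality $\KL(P\|P')\le\sum_x(P(x)-P'(x))^2/P'(x)$. On the good assortment with label $c$, the laws $P_0$ and $P_c$ differ by $\varepsilon$ on the outcomes $s$ and $0$. Both outcomes have probability at least $1/4$. On a bad assortment, the laws are within $2q\varepsilon$ in $\ell_1$, and every available outcome has probability at least $\omega$. Therefore:
\begin{enumerate}
\item[(I)] $\KL(P_0\|P_c)$ is zero on good decisions with label $u\ne c$, at most $8\varepsilon^2$ on those with label $c$, and at most $4q^2\varepsilon^2/\omega$ on bad decisions.
\end{enumerate}

\paragraph{Change of Measure}
This step uses only (L) and (I). Let $B=\lceil T^{2/3}\rceil\le2T^{2/3}$. Stop the interaction after its $B$-th bad decision or after round $T$, whichever comes first. Let $\mathbb P_0$ and $\mathbb P_c$ be the laws of the stopped history. Let $N_c$ count its good decisions with label $c$. Let $E_c$ be the event that it has fewer than $B$ bad decisions and $N_c\ge T/2$.

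By the chain rule for relative entropy and (I),
\[
 \KL(\mathbb P_0\|\mathbb P_c)\le8\varepsilon^2\,\E_0N_c+\frac{4q^2\varepsilon^2B}{\omega}.
\]
We have $\sum_cN_c\le T$ and $T^{1/3}\le2^{m^2}=|\mathcal C|$. So the average of this divergence over $c$ is at most
\[
 \frac{\omega^2}{8q^2}+\frac\omega8\le\frac\omega4\le\frac1{256}.
\]
At most two of the events $E_c$ occur together, and $|\mathcal C|\ge16$. Pinsker's and Jensen's inequalities give
\[
 \frac1{|\mathcal C|}\sum_c\mathbb P_c(E_c)\le\frac2{|\mathcal C|}+\sqrt{\frac1{512}}<\frac12 .
\]
Choose $c$ with $\mathbb P_c(E_c)<1/2$. Outside $E_c$, property (L) shows that the total loss is at least $\min\{\omega B/4,\ \varepsilon T/2\}=\varepsilon T/2$. Hence
\[
 \Reg_T\ge\frac{\varepsilon T}4=\frac{T^{2/3}}{256\,mq^2}\ge\frac{T^{2/3}}{2^8n^2}.
\]
This proves (i).

\paragraph{From Assortments to Prices}
Put
\[
 \bar p_i=\frac{r_i}4\in\Big\{\frac18,\frac14\Big\},\qquad
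 \zeta=\frac1{8n},\qquad \alpha=\frac1{2n},\qquad \beta=\alpha\zeta=\frac1{16n^2}.
\]
Convert each list into a valuation. A product $i$ in position $k$ receives value $\bar p_i+(n+1-k)\zeta<1/2$, and unlisted products receive value zero. Multiply all masses by $\beta$.

For each $i$, add two \emph{anchor} types that value only product $i$. One has value $1$ and mass $\alpha\bar p_i$. The other has value $\bar p_i$ and mass $\alpha(1-\bar p_i)$. Give the remaining mass, which is at least $1/4$, to the zero valuation. This valuation is the conversion of the empty list, so there are at most $4n$ types.

Call a price vector \emph{standard} if each $p_i$ lies in $(\bar p_i-\zeta,\bar p_i]$ or exceeds $1/2$. Its assortment $S$ consists of the products of the first kind. At standard prices, each converted type makes the same choice as its list makes from $S$. Call a price vector good, with label $u$, if it is standard and $S$ is good with label $u$. All other price vectors are bad.

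The anchors of product $i$ pay at most $\alpha\bar p_i$ in expectation. When all prices are positive, equality holds at $p_i=\bar p_i$ and at $p_i=1$. If $p_i\le\bar p_i-\zeta$ or $\bar p_i<p_i\le1/2$, they pay at least $\alpha\zeta=\beta$ less than this maximum. Let $A=\alpha\sum_i\bar p_i$, and let $\mathrm{Rev}(S)$ be the expected revenue in the assortment instance. A standard vector earns at most $A+\frac\beta4\mathrm{Rev}(S)$, and this amount is attained for every $S$. A nonstandard vector earns at most $A-\beta+\beta/2$, because converted types never pay more than $1/2$. Thus (L) holds with all loss bounds multiplied by $\beta/4$.

It remains to check (I). On a good vector, the purchase law is the assortment law, with weight $\beta$, mixed with a law that does not depend on $c$. Define the reference law by the same mixture. The first two claims of (I) then follow from convexity of relative entropy.

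On a bad vector, define the reference law by replacing the rare types with the zero valuation. The two laws are within $2\beta q\varepsilon$ in $\ell_1$. Consider an outcome on which they differ. It may be the choice of the zero valuation, which includes the case where a rare type leaves; it then has probability at least $1/4$. Otherwise it is a product priced below $1/2$, which is bought by its anchor of value $1$; it then has probability at least $\alpha/8$. So the divergence is at most
\[
 \frac{32\beta^2q^2\varepsilon^2}{\alpha}\le\frac{4q^2\varepsilon^2}{\omega},
\]
and (I) holds. The change of measure above now gives
\[
 \Reg_T\ge\frac\beta4\cdot\frac{T^{2/3}}{2^8n^2}=\frac{T^{2/3}}{2^{14}n^4},
\]
which proves (ii). \qed

\end{document}
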